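\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zero}{\underline{0}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\WF}{WF}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Classification of the topologies for which the fundamental operations on distributions with a specified wave front set are continuous}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
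Brouder, Dang and H\'elein proved that, for the normal topology of the spaces $\D'_\Gamma$, pull-back and push-forward are continuous while tensor product, multiplication and convolution are hypocontinuous. We determine all locally convex topologies, compatible with H\"ormander's convergence of sequences, for which this theorem holds. They correspond bijectively to the ideals of an explicit preordered set. There are $2^{2^{\aleph_0}}$ of them, the normal topology is the coarsest, and each is determined by a single space of distributions on the line. For each of them, every separately continuous bilinear map is hypocontinuous. For the normal topology, we also find the best possible target of the tensor product, and the exact conditions on the cones under which the three bilinear operations are jointly continuous.
\end{abstract}

\section{Introduction}

Perturbative quantum field theory on curved space-times multiplies, restricts and integrates distributions under wave front set conditions, and it needs these operations to be continuous (see for instance \cite{HRV}). A topology must therefore be chosen on the space $\D'_\Gamma$ of distributions with wave front set in a closed cone $\Gamma$. This paper asks how much freedom there is in that choice, and how much continuity it can provide.

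Without wave front set conditions the situation is classical. The tensor product is continuous \cite{Schwartz}, whereas multiplication by smooth functions is only hypocontinuous \cite{KM}; see \cite{Larcher} for the other spaces of Schwartz. H\"ormander gave $\D'_\Gamma$ a notion of convergent sequence, for which the fundamental operations are sequentially continuous \cite[\S 8.2]{Hormander}. Duistermaat \cite{Duistermaat} turned it into a locally convex topology, now called H\"ormander's topology, but Alesker found that even the pull-back by a linear projection is discontinuous for it \cite[Prop.~2.1]{BDH}. Brouder, Dang and H\'elein \cite{BDH} then showed that the finer \emph{normal topology} makes pull-back and push-forward continuous, and tensor product, multiplication and convolution hypocontinuous.

The normal topology is complete and nuclear, but in general neither barrelled nor bornological \cite{DB}. The work closest to ours is that of Dabrowski. In \cite{Dab1} he studied the bornologification of the normal topology, allowed arbitrary cones, and proved the pull-back theorem in that setting. In \cite{Dab2} he extended and sharpened the hypocontinuity results and showed that the tensor product can fail to be jointly continuous. He observed that cones do not describe completed tensor products adequately, and left the microlocal description of these products for later work. More recent papers treat Sobolev and other Banach regularities \cite{PP,Tutic,PPT}, and the smoothness of multiplication \cite{ADM}.

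Our purpose is to bring the theorem of \cite{BDH} to its optimal form in four respects.

First, we find \emph{all} the topologies for which it holds (Theorem~\ref{main}). One might hope that the normal topology is the only one, or that it and its bornologification are the only two. They turn out to be the two ends of a family of $2^{2^{\aleph_0}}$ solutions, which we parametrize by elementary combinatorial data. Uniqueness of the normal topology is restored if one also asks for compatibility with decreasing intersections of cones.

Second, for all these topologies, hypocontinuity holds for \emph{every} separately continuous bilinear map with values in any locally convex space (Theorem~\ref{auto}), although the spaces need not be barrelled.

Third, we replace the target of the tensor product by the smallest complete space with the finest topology, that is, we compute the completed hypocontinuous tensor product for the normal topologies (Theorem~\ref{tensor}). If $V$ is a cone of regular directions of the first factor, the wave front set condition gives rapid decay of the localized Fourier transform for $\xi\in V$, $|\eta|\le a|\xi|$. The optimal space is defined by rapid decay for $\xi\in V$, $|\eta|\le(1+|\xi|)^a$, for every $a$, together with the symmetric condition.

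Fourth, we determine the cones for which the three bilinear operations are jointly continuous in the normal topology (Theorem~\ref{joint}).

As in \cite{BDH}, we work on open subsets of Euclidean spaces. The main tool is a discrete form of the wave packets of C\'ordoba and Fefferman \cite{CF}, similar to the wave atoms of \cite{DY}. The estimates on these packets are proved in an appendix.

\section{Alesker's counterexample is the only obstruction}

Throughout, $\Omega\subset\R^n$, $\Omega'\subset\R^{n'}$ and $\Omega_i\subset\R^{n_i}$ are non-empty open sets of positive dimension, $\zero$ is the zero section, and $\Gamma$ is a closed cone in $T^*\Omega\setminus\zero$. We write $(u,v)=\langle u,\bar v\rangle$ and $\N=\{0,1,\dots\}$. The letter $c$ denotes positive constants.

A pair $(\chi,V)$, with $\chi\in\D(\Omega)$ and $V\subset\R^n$ a closed cone, is \emph{$\Gamma$-regular} if $\supp\chi\times V$ does not meet $\Gamma$. It gives the seminorms
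\[
\|u\|_{N,V,\chi}=\sup_{\xi\in V}(1+|\xi|)^N|\widehat{\chi u}(\xi)|
\]
on $\D'_\Gamma$. H\"ormander's topology combines them with the weak topology of $\D'(\Omega)$. The normal topology combines them with the strong seminorms $p_B(u)=\sup_{\psi\in B}|\langle u,\psi\rangle|$, where $B$ is bounded in $\D(\Omega)$.

A \emph{system} $\tau$ assigns a Hausdorff locally convex topology to every space $\D'_\Gamma(\Omega)$. We begin by showing that the computation behind Alesker's example already forces the strong seminorms.

\begin{prop}
Let $\tau$ be a system finer than H\"ormander's, such that $\pi^*:\D'_\Gamma\to\D'_{\pi^*\Gamma}$ is continuous for the projections $\pi:\Omega\times\R\to\Omega$. Then $\tau$ is finer than the normal system.
\end{prop}

\begin{proof}
Let $B\subset\D(\Omega)$ be bounded and let $\chi\in\D(\Omega)$ equal $1$ on the supports of its elements. The function
\[
\rho(t)=\sup\{(1+|\xi|)^{n+1}|\hat\psi(\xi)|\,;\,\psi\in B,\ |\xi|\ge t\}
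\]
is non-increasing and rapidly decreasing, and $p_B(u)\le c\sup_\xi\rho(|\xi|)|\widehat{\chi u}(\xi)|$. Take $\theta\in\D(\R)$ whose translates by $2\pi\Z$ add up to $1$, and put $\varphi(s)=\theta(s)\sum_{l\ge1}\rho(l-1)e^{ils}$. Then $\hat\varphi(l)=2\pi\rho(l-1)$ for $l\geq 1$. With $V=\{(\xi,\sigma)\,;\,|\xi|\le|\sigma|\}$, the pair $(\chi\otimes\varphi,V)$ is $\pi^*\Gamma$-regular. Taking $\sigma=\lfloor|\xi|\rfloor+1$ gives $p_B(u)\le c\|\pi^*u\|_{0,V,\chi\otimes\varphi}$.
\end{proof}

\section{Admissible topologies}

\subsection{Definition and known results}

A bilinear map $b$ is \emph{hypocontinuous} if the maps $b(u,\cdot)$ are equicontinuous when $u$ runs over a bounded set, and likewise for the maps $b(\cdot,v)$. For a smooth map $f:\Omega_1\to\Omega_2$ we put
\[
N_f=\{(f(x);\eta)\,;\,\eta\circ df_x=0\},\qquad
f^*\Gamma_2=\{(x;\eta\circ df_x)\,;\,(f(x);\eta)\in\Gamma_2\}.
\]
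We also put $\Gamma_\otimes=((\Gamma_1\cup\zero)\times(\Gamma_2\cup\zero))\setminus\zero$. For $X$ closed, $\D'_\Gamma(X)$ is the subspace of distributions supported in $X$, with the induced topology.

\begin{dfn}
A system $\tau$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A0)] A sequence which converges in H\"ormander's sense converges to the same limit for $\tau$.
\item[(A1)] $f^*:\D'_{\Gamma_2}\to\D'_{\Gamma_1}$ is continuous whenever $N_f\cap\Gamma_2=\emptyset$ and $f^*\Gamma_2\subset\Gamma_1$.
\item[(A2)] $f_*:\D'_{\Gamma_1}(X)\to\D'_{\Gamma_2}$ is continuous whenever $f$ is proper on $X$ and $\Gamma_2$ contains every $(f(x);\eta)$ with $x\in X$, $\eta\ne0$ and $(x;\eta\circ df_x)\in\Gamma_1\cup\zero$.
\item[(A3)] The tensor product $\D'_{\Gamma_1}\times\D'_{\Gamma_2}\to\D'_{\Gamma_\otimes}$ is hypocontinuous.
\end{itemize}
\end{dfn}

Multiplication and convolution are then hypocontinuous under the usual conditions, since each is a tensor product followed by a pull-back or a push-forward.

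The word \emph{bounded}, used alone, refers to the normal topology. A seminorm is bounded if it is bounded on bounded sets. By (A0), bounded sets are $\tau$-bounded, so $\tau$-continuous seminorms are bounded. A set of distributions \emph{avoids} $\Gamma$ if its elements are supported in a fixed compact set and it is bounded in $\D'_L$ for some closed cone $L$ disjoint from $\Gamma$.

We use four known facts about the normal topology.
\begin{itemize}
\item[(F1)] It is unchanged if one only keeps a family of regular pairs $(\chi,V)$ such that the sets $\{\chi\ne0\}\times\mathring V$ cover the complement of $\Gamma$ \cite[Lemma~4.2]{BDH}.
\item[(F2)] The normal system is admissible \cite[Thm~4.6, Prop.~5.1, Thm~6.3]{BDH}. In that paper (A2) is stated for cones lying over $X$, which by (F1) is no restriction.
\item[(F3)] If $A$ avoids $\Gamma$, then $\sup_{v\in A}|(u,v)|$ is a continuous seminorm on $\D'_\Gamma$ \cite[Lemma~5.3]{BDH}.
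\item[(F4)] $\D'_\Gamma$ is complete \cite{DB}, and $\D(\Omega)$ is sequentially dense in it \cite[Thm~8.2.3]{Hormander}.
\end{itemize}

\subsection{Wave packets}

Choose real test functions $\beta_k$ on $\R^n$, $k\in\N$, with $\sum\beta_k^2=1$, such that $\beta_0$ is supported in $|\zeta|\le2$ and, for $k\geq1$, $\beta_k(\zeta)=\beta(2^{-k}\zeta)$ is supported in $2^{k-1}\le|\zeta|\le2^{k+1}$. Choose a real $\gamma\in\D((-1,1)^n)$ with $\sum_{m\in\Z^n}\gamma(\zeta-m)^2=1$. For $\nu=(k,m,l)\in\N\times\Z^n\times\Z^n$ put $k_\nu=k$, $\xi_\nu=2^{k/2}m$, $x_\nu=2^{-k/2}l$ and
\[
\hat\phi_\nu(\zeta)=2^{-kn/4}\beta_k(\zeta)\,\gamma(2^{-k/2}\zeta-m)\,e^{-ix_\nu\cdot\zeta}.
\]
We discard the indices with $\phi_\nu=0$, so that $2^{k_\nu-2}\le|\xi_\nu|\le2^{k_\nu+2}$ for large $k_\nu$. Fourier series on cubes of side $2\pi2^{k/2}$ give
\begin{equation}\label{frame}
u=\sum_\nu(u,\phi_\nu)\phi_\nu
\end{equation}
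in $L^2$, and in $\D'$ if $u$ is a compactly supported distribution. Put
\[
\lambda_\nu=2^{k_\nu}(1+|x_\nu|),\qquad\eps_\nu=\lambda_\nu^{-n-1}.
\]
For each $k$ there are $O(2^{kn/2})$ values of $m$, so $\sum\eps_\nu<\infty$.

Let $d_\Gamma(x,\xi)$ be the distance from $(x,\xi/|\xi|)$ to the set of unit covectors of $\Gamma$, with $d_\emptyset=\infty$. The \emph{depth} $j_\nu$ is the largest integer $j\le k_\nu$ such that $j\,d_\Gamma(x_\nu,\xi_\nu)\le1$. We put $j_\nu=0$ if $\xi_\nu=0$ or $\Gamma=\emptyset$.

A function of $\nu$ is \emph{tempered} if it is $O(2^{Mk_\nu})$ for some $M$. It is \emph{negligible} on a set of indices if it is $O(2^{-Nk_\nu})$ there for every $N$. The same words apply to functions of pairs $\alpha=(\nu,\mu)$, with $k_\alpha=\max(k_\nu,k_\mu)$.

Given $\chi\in\D(\Omega)$, $\chi'\in\D(\Omega')$ and a set $R$ of pairs, let $L(R)$ be the cone generated by the points $(x,x';\xi,-\xi')$ over $\supp\chi\times\supp\chi'$ such that, along some sequence in $R$ with $k_\alpha\to\infty$,
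\begin{equation}\label{limit}
\frac{(\xi_\nu,\xi_\mu)}{|(\xi_\nu,\xi_\mu)|}\to(\xi,\xi'),\qquad
x_\nu\to x\ \text{ if }\xi\ne0,\qquad x_\mu\to x'\ \text{ if }\xi'\ne0.
\end{equation}
It is closed, by a diagonal argument. The next lemma is proved in the appendix.

\begin{lem}\label{packets}
Let $M\ge0$.
\begin{itemize}
\item[(a)] $\|\chi\phi_\nu\|_{C^m}\le c_{m,N}2^{(m+n)k_\nu}(1+2^{k_\nu/2}\dist(x_\nu,\supp\chi))^{-N}$ for all $m,N$. In particular, a negligible multiple of $\lambda_\nu^M\phi_\nu$ is bounded in $C^\infty(\Omega)$.
\item[(b)] For every seminorm $p$ continuous for the normal topology, there is $J$ such that $\lambda_\nu^Mp(\phi_\nu)$ is negligible on $\{j_\nu\ge J\}$. In particular, $\lambda_\nu^M\phi_\nu$ is bounded in $\D'_\Gamma$ along any sequence with $j_\nu\to\infty$.
\item[(c)] For every $J$, the set $\{\lambda_\nu^M\chi\phi_\nu\,;\,j_\nu\le J\}$ avoids $\Gamma$.
\item[(d)] The set $\{(\lambda_\nu\lambda_\mu)^M\chi\phi_\nu\otimes\chi'\bar\phi_\mu\,;\,(\nu,\mu)\in R\}$ is bounded in $\D'_{L(R)}$.
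\end{itemize}
\end{lem}

If $B\subset\D'_\Gamma$ is bounded and $a_B(\nu)=\sup_{u\in B}|(\chi u,\phi_\nu)|$, then (a), (c) and (F3) show that
\begin{equation}\label{coeff}
\lambda_\nu^Ma_B(\nu)\ \text{ is tempered, and negligible on each set }\{j_\nu\le J\}.
\end{equation}

\subsection{Profiles and the classification theorem}

\begin{dfn}
A \emph{profile} is an increasing sequence $E=(E_N)_{N\in\N}$ of subsets of $\N^2$ such that the first coordinate is bounded on each $E_N$.

We write $E'\preceq E$ if there are $C\in\N$ and a non-decreasing $H:\N\to\N$ with the following property. For every $N$, all but finitely many $(j',k')\in E'_N$ with $j'\ge C$ have a \emph{partner}, that is, a point $(j,k)\in E_{N+C}$ with
\begin{equation}\label{partner}
j'\le H(j),\qquad -C\le k-k'\le H(j).
\end{equation}

An \emph{ideal} is a non-empty set of profiles which is stable under the union $E\cup F=(E_N\cup F_N)_N$, and which contains $E'$ as soon as it contains some $E\succeq E'$.
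\end{dfn}

The relation $\preceq$ is reflexive and compatible with unions. It is also transitive: if $E''\preceq E'\preceq E$ with data $(C_1,H_1)$ and $(C_2,H_2)$, one can take $C=C_1+C_2+H_1(C_2)+1$ and $H=H_2+H_1\circ H_2$.

For a bounded seminorm $p$ on $\D'_\Gamma(\Omega)$ we define
\[
w_p(\nu)=p(\phi_\nu)/\eps_\nu,\qquad E_N(p)=\{(j_\nu,k_\nu)\,;\,w_p(\nu)\ge2^{-Nk_\nu}\}.
\]
Thus $E_N(p)$ records the distances $1/j$ to $\Gamma$ and the frequencies $2^k$ at which $p$ has order at least $-N$, up to a fixed shift.

\begin{lem}\label{semi}
Let $p$ be a bounded seminorm on $\D'_\Gamma(\Omega)$.
\begin{itemize}
\item[(a)] There is a real $\chi\in\D(\Omega)$, called a cutoff for $p$, such that $p(u-\chi u)=0$ for all $u$.
\item[(b)] $w_p$ is tempered and $E(p)$ is a profile.
\item[(c)] $p$ is sequentially continuous in H\"ormander's sense, and
\begin{equation}\label{expand}
p(u)\le\sum_\nu p(\phi_\nu)|(\chi u,\phi_\nu)|\le c\sup_\nu w_p(\nu)|(\chi u,\phi_\nu)|.
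\end{equation}
\item[(d)] $p$ is continuous for the normal topology if and only if $w_p$ is negligible on some set $\{j_\nu\ge J\}$, that is, if and only if $E(p)\preceq\emptyset$.
\end{itemize}
\end{lem}

\begin{proof}
(a) There is a compact set $S\subset\Omega$ such that $p(u)=0$ when $u$ vanishes near $S$. Otherwise we could find $u_i$ with $p(u_i)\ge i$, vanishing near the $i$th set of a compact exhaustion, and such a sequence is bounded. Take $\chi=1$ near $S$.

(b) The restriction of $p$ to the Fr\'echet space $C^\infty(\Omega)$ is bounded, hence continuous, so $w_p$ is tempered by Lemma~\ref{packets}(a). By Lemma~\ref{packets}(b), $w_p$ is negligible along every sequence with $j_\nu\to\infty$. Since $k_\nu\ge j_\nu$, the depth is bounded on each $E_N(p)$.

(c) Let $B$ be bounded. The set $A=\{\eps_\nu^{-1}a_B(\nu)\phi_\nu\}$ is bounded. Indeed, every sequence of indices has a subsequence on which $j_\nu$ is bounded or tends to infinity, and \eqref{coeff} and Lemma~\ref{packets}(a),(b) cover both cases. The absolutely convex hull of $A$ has a closure $\tilde A$ in $\D'$ which is still bounded in $\D'_\Gamma$, because the defining seminorms are lower semicontinuous on $\D'$. For $u\in B$, the remainders of the series \eqref{frame} for $\chi u$ lie in arbitrarily small multiples of $\tilde A$. This gives \eqref{expand}. Moreover $\sum a_B(\nu)p(\phi_\nu)<\infty$, and sequential continuity follows by dominated convergence.

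(d) Necessity is Lemma~\ref{packets}(b). Conversely, under the stated condition the set $\{w_p(\nu)\chi\phi_\nu\}$ avoids $\Gamma$ by Lemma~\ref{packets}(a),(c). We conclude with \eqref{expand} and (F3).
\end{proof}

For an ideal $\I$, let $\tau^\I$ be the system defined, on each $\D'_\Gamma$, by the bounded seminorms $p$ with $E(p)\in\I$. These are all its continuous seminorms, because $E(\max(p,q))=E(p)\cup E(q)$ and because $q\le cp$ implies $E(q)\preceq E(p)$.

Let $\Gamma_0=\{0\}\times(\R\setminus\{0\})$. Then $\D'_{\Gamma_0}(\R)$ is the space of distributions on the line which are smooth outside the origin.

\begin{thm}\label{main}
The map $\I\mapsto\tau^\I$ is an order isomorphism from the set of ideals of profiles onto the set of admissible systems. Moreover:
\begin{itemize}
\item[(i)] two admissible systems which agree on $\D'_{\Gamma_0}(\R)$ are equal;
\item[(ii)] the coarsest admissible system is the normal one, and the finest is its bornologification;
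\item[(iii)] there are exactly $2^{2^{\aleph_0}}$ admissible systems;
\item[(iv)] the normal system is the only admissible one for which $\D'_{\cap\Gamma_l}$ is the projective limit of the spaces $\D'_{\Gamma_l}$, for every decreasing sequence of closed cones $\Gamma_l$.
\end{itemize}
\end{thm}

\section{Proof of the classification}

\paragraph{Strategy of the proof.}
The axioms make a large class of integral operators equicontinuous. We show that composition with these operators cannot increase the profile of a seminorm. In the other direction, rank one operators of this class move wave packets from one space to another, and so transfer continuity from a seminorm to any seminorm with a smaller profile. Finally, every profile occurs on the line.

\subsection{Families of kernels}

A set $\K\subset\D'(\Omega\times\Omega')$ is \emph{proper from $\Gamma'$ to $\Gamma$} if its elements are supported in a fixed compact set and it is bounded in $\D'_\Theta$, for a closed cone $\Theta$ such that
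\begin{equation}\label{proper}
(x,x';\xi,-\xi')\in\Theta\ \text{ and }\ (x';\xi')\in\Gamma'\cup\zero\quad\Longrightarrow\quad(x;\xi)\in\Gamma.
\end{equation}
By (F1) we may assume that $\Theta$ lies over a compact set. This is the condition of \cite[Thm~8.2.13]{Hormander} for the operators $K\in\K$ to map $\D'_{\Gamma'}$ to $\D'_\Gamma$.

\begin{lem}\label{kernel}
Let $\tau$ be admissible.
\begin{itemize}
\item[(a)] A proper family is $\tau$-equicontinuous from $\D'_{\Gamma'}$ to $\D'_\Gamma$.
\item[(b)] If $A$ avoids $\Gamma$, then $\sup_{v\in A}|(u,v)|$ is $\tau$-continuous on $\D'_\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
One obtains $Ku$ by pulling back $K\otimes u$ by $(x,x')\mapsto(x,x',x')$ and pushing forward by $(x,x')\mapsto x$. The maps $u\mapsto K\otimes u$ are equicontinuous by (A0) and (A3). Condition \eqref{proper} with $\xi=0$ is the transversality needed in (A1). The result of the pull-back has support in a fixed compact set, and \eqref{proper} with $\xi\ne0$ allows us to apply (A2) with target cone $\Gamma$.

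For (b), fix $\psi\in\D(\Omega)\setminus\{0\}$. The kernels $\psi\otimes\bar v$, $v\in A$, form a proper family from $\Gamma$ to $\Gamma$. Compose them with a continuous seminorm which does not vanish at $\psi$.
\end{proof}

\begin{prop}\label{down}
Let $\K$ be proper from $\Gamma'$ to $\Gamma$ and let $p$ be a bounded seminorm on $\D'_\Gamma$. Then $q(u)=\sup_{K\in\K}p(Ku)$ is a bounded seminorm on $\D'_{\Gamma'}$, and $E(q)\preceq E(p)$.
\end{prop}

\begin{proof}
Lemma~\ref{kernel} for the normal system shows that $q$ is bounded. Let $\chi$ be a cutoff for $p$, and let $\chi'\in\D(\Omega')$ equal $1$ near the projection of the supports of the kernels. Put
\[
t(\nu,\mu)=\eps_\mu^{-1}\sup_{K\in\K}|(K,\chi\phi_\nu\otimes\chi'\bar\phi_\mu)|.
\]
By \eqref{expand},
\begin{equation}\label{matrix}
w_q(\mu)\le c\sup_\nu w_p(\nu)\,t(\nu,\mu).
\end{equation}
By Lemma~\ref{packets}(a), $t(\alpha)\le c2^{Mk_\alpha}$ for some $M\geq0$. By Lemma~\ref{packets}(d) and (F3), $t$ is negligible on every set $R$ with $L(R)\cap\Theta=\emptyset$.

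\emph{Step 1: choice of $C$ and $H$.} There are $\delta>0$ and, for each $j\in\N$, $\delta_j>0$, such that for $(x,x';\xi,-\xi')\in\Theta$:
\begin{align}
\xi'\ne0,\ d_{\Gamma'}(x',\xi')\le\delta\ &\Longrightarrow\ |\xi|\ge\delta|\xi'|,\label{c1}\\
\xi\ne0,\ d_\Gamma(x,\xi)\ge\tfrac1{j+1}\ &\Longrightarrow\ |\xi'|\ge\delta_j|\xi|\ \text{ and }\ d_{\Gamma'}(x',\xi')\ge\delta_j.\label{c2}
\end{align}
Indeed, the unit covectors of $\Theta$ form a compact set, and a limit of counterexamples would violate \eqref{proper}. Choose $C\ge M+5+1/\delta$ and a non-decreasing $H$ with $H(j)\ge5+1/\delta_j$.

\emph{Step 2: existence of partners.} Suppose that for some $N$ there is a sequence of indices $\mu$ with $k_\mu\to\infty$, $j_\mu\ge C$ and $w_q(\mu)\ge2^{-Nk_\mu}$, such that no $(j_\mu,k_\mu)$ has a partner in $E_{N+C}(p)$. By \eqref{matrix} we can attach to each $\mu$ an index $\nu$ with
\begin{equation}\label{big}
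w_p(\nu)\,t(\nu,\mu)\ge c2^{-Nk_\mu}.
\end{equation}
Since $w_p$ is tempered, $t$ is not negligible on this set of pairs. After extraction, \eqref{limit} therefore holds with $(x,x';\xi,-\xi')\in\Theta$.

If $\xi'\ne0$, then $d_{\Gamma'}(x',\xi')\le1/C\le\delta$. So in every case $\xi\ne0$ and $|\xi|\ge\delta|\xi'|$, by \eqref{c1}. Hence $k_\nu\ge k_\mu-C$ eventually. Then \eqref{big} gives, eventually,
\[
w_p(\nu)\ge c2^{-(N+M)k_\nu}\ge2^{-(N+C)k_\nu},
\]
so that $(j_\nu,k_\nu)\in E_{N+C}(p)$. In particular $j_\nu$ is bounded, and we may assume that it has a constant value $j$. Then $d_\Gamma(x,\xi)\ge1/(j+1)$, and \eqref{c2} shows that eventually $k_\nu-k_\mu\le H(j)$ and $j_\mu\le H(j)$. Thus $(j_\nu,k_\nu)$ is a partner of $(j_\mu,k_\mu)$, a contradiction.
\end{proof}

\subsection{Transfer of continuity}

\begin{prop}\label{transfer}
Let $\tau$ be admissible, $p$ a $\tau$-continuous seminorm on $\D'_\Gamma(\Omega)$, and $q$ a bounded seminorm on $\D'_{\Gamma'}(\Omega')$. If $E(q)\preceq E(p)$, then $q$ is $\tau$-continuous.
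\end{prop}

\begin{proof}
Let $\chi,\chi'$ be cutoffs for $p,q$, and let $C,H$ be the data of the relation $E(q)\preceq E(p)$. Choose $M_0\ge1$ with $w_q(\mu)\le c2^{M_0k_\mu}$, and put $M=M_0+C+1$. Call $\mu$ \emph{matched} if there is an index $\nu$ such that
\begin{equation}\label{match}
w_q(\mu)\le2^{Mk_\nu}w_p(\nu),\qquad j_\mu\le H(j_\nu),\qquad-C\le k_\nu-k_\mu\le H(j_\nu).
\end{equation}
By \eqref{expand}, it suffices to prove the continuity of $\sup w_q(\mu)|(\chi'u,\phi_\mu)|$ separately over the unmatched and over the matched indices.

\emph{Step 1: unmatched indices.} Fix $N$. Consider the indices with $j_\mu\ge C$ for which $N$ is the least element of $\N$ with $w_q(\mu)\ge2^{-Nk_\mu}$. They satisfy $w_q(\mu)\le c2^{(M_0-N)k_\mu}$. If $k_\mu$ is large, a partner provides an index $\nu$ with $w_p(\nu)\ge2^{-(N+C)k_\nu}$ which satisfies the last two conditions of \eqref{match}. Here $j_\nu$ is bounded in terms of $N$, and so is $|k_\nu-k_\mu|$. Therefore
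\[
w_q(\mu)\le c_N2^{(M_0+C)k_\nu}w_p(\nu),
\]
and $\mu$ is matched once $k_\mu$ is large enough in terms of $N$.

It follows that $w_q$ is negligible on the unmatched indices with $j_\mu\ge C$. By Lemma~\ref{packets}(a),(c), the set $\{w_q(\mu)\chi'\phi_\mu\,;\,\mu\text{ unmatched}\}$ avoids $\Gamma'$, and Lemma~\ref{kernel}(b) applies.

\emph{Step 2: matched indices.} Choose one $\nu$ for each matched $\mu$, and let $R$ be the resulting set of pairs. We claim that $L(R)$ satisfies \eqref{proper}. Take a sequence as in \eqref{limit}. Since $k_\nu\ge k_\mu-C$, we have $\xi\ne0$. If $(x;\xi)\notin\Gamma$, then $j_\nu$ is bounded along the sequence. By \eqref{match}, so are $j_\mu$ and $|k_\nu-k_\mu|$. Hence $\xi'\ne0$ and $(x';\xi')\notin\Gamma'$, which proves the claim.

By Lemma~\ref{packets}(d), the kernels
\begin{equation}\label{rankone}
K_\mu=2^{Mk_\nu}\eps_\nu^{-1}\,\chi\phi_\nu\otimes\chi'\bar\phi_\mu,\qquad(\nu,\mu)\in R,
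\end{equation}
form a proper family. So $\sup_\mu p(K_\mu u)$ is $\tau$-continuous. Finally,
\[
p(K_\mu u)=2^{Mk_\nu}w_p(\nu)|(\chi'u,\phi_\mu)|\ge w_q(\mu)|(\chi'u,\phi_\mu)|.\qedhere
\]
\end{proof}

\subsection{Every profile occurs on the line}

For $j\ge1$ choose a non-zero real function $\chi_j\in\D((\frac1{j+1},\frac1j))$, so small that $\{\chi_j\}$ is bounded in $\D(\R)$. For a profile $E$ put
\[
p_E(u)=\sup\{2^{-Nk}|\widehat{\chi_ju}(2^k)|\,;\,N\in\N,\ (j,k)\in E_N,\ j\ge1\},
\]
with $\sup\emptyset=0$.

\begin{lem}\label{model}
$p_E$ is a bounded seminorm on $\D'_{\Gamma_0}(\R)$, and $E\preceq E(p_E)\preceq E$.
\end{lem}

\begin{proof}
On a bounded set, $|\widehat{\chi_ju}(2^k)|\le c2^{Mk}$ uniformly in $j$. This bounds the terms with $N\ge M$. The other terms involve finitely many $j$, and for each of these $\chi_ju$ stays bounded in $\D(\R)$. So $p_E$ is bounded.

We now use estimate \eqref{basic} of the appendix, which is uniform in $j$. Note that $d_{\Gamma_0}(x,\xi)=|x|$.

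Fix $N'$, and suppose that $w_{p_E}(\nu)\ge2^{-N'k_\nu}$ with $k_\nu$ large. There are $N$ and $(j,k)\in E_N$ with
\[
\lambda_\nu^2\,2^{-Nk}|\widehat{\chi_j\phi_\nu}(2^k)|\ge\tfrac12\,2^{-N'k_\nu}.
\]
By \eqref{basic}, this forces $|2^k-\xi_\nu|\le2^{3k_\nu/4}$ and $\dist(x_\nu,\supp\chi_j)\le2^{-k_\nu/4}$. Hence $|k-k_\nu|\le2$ and $2^{Nk}\le c2^{(N'+2)k_\nu}$, so that $N\le N'+2$. Thus $j$ is bounded in terms of $N'$, and $j_\nu=j$ for large $k_\nu$. This proves $E(p_E)\preceq E$, with $C=2$ and $H(j)=j+2$.

Conversely, fix $N$ and let $(j,k)\in E_N$ with $j\ge1$ and $k$ large. By \eqref{frame},
\[
\sum_\nu|\widehat{\chi_j\phi_\nu}(2^k)|^2=\|\chi_j\|_{L^2}^2.
\]
There are $O(2^k)$ indices with $|k_\nu-k|\le2$ and $\frac1{j+1}<x_\nu<\frac1j$. By \eqref{basic}, all the others together contribute $o(1)$ as $k\to\infty$. So one of the former satisfies $|\widehat{\chi_j\phi_\nu}(2^k)|\ge c_j2^{-k/2}$. For this index $j_\nu=j$ and $w_{p_E}(\nu)\ge2^{-(N+2)k_\nu}$. Only finitely many $j$ occur in $E_N$, so $E\preceq E(p_E)$.
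\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\emph{Step 1: $\tau^\I$ is admissible.} By Lemma~\ref{semi}(c),(d), it satisfies (A0) and is finer than the normal system. It is therefore Hausdorff, and its bounded sets are the bounded sets. Let $p$ be a continuous seminorm on the target of one of the operations, with cutoff $\chi$. By Proposition~\ref{down}, it suffices to represent the operation, multiplied by $\chi$ or by $\chi^2$, by a proper family.

The kernel of $\chi f^*$ is $\chi(x)\delta(x'-f(x))$. Its wave front set consists of points $(x,f(x);\eta\circ df_x,-\eta)$ with $\eta\ne0$, so \eqref{proper} follows from the hypothesis of (A1).

Let $v$ run over a bounded set of $\D'_{\Gamma_2}$. The maps $u\mapsto\chi\cdot(u\otimes v)$ have kernels $\chi(x,y)\delta(x-x')v(y)$. By (F2) they are bounded in $\D'_\Theta$, where $\Theta$ consists of the non-zero covectors $(x,y,x';\xi,\eta,-\xi)$ with $(y;\eta)\in\Gamma_2\cup\zero$, and with $x'=x$ if $\xi\ne0$. This family is proper from $\Gamma_1$ to $\Gamma_\otimes$. By symmetry we get (A3).

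For (A2), the hypothesis only concerns the points of $X$, so we use cutoffs which shrink as the frequency grows. The set $S=X\cap f^{-1}(\supp\chi)$ is compact. Choose $\theta_k\in\D(\Omega_1)$ equal to $1$ near $S$, supported within distance $\delta/(k+1)$ of $S$ for a small $\delta$, and with $\|\theta_k\|_{C^m}\le c_m(k+1)^m$. Put $a_k=\theta_k\cdot(\chi\circ f)$ and
\[
K_0u=\sum_k\beta_k(D)^2f_*(a_ku).
\]
The transposed series converges in $\D(\Omega_1)$ on every test function, so $K_0$ is weakly continuous on $\D'(\Omega_1)$. If $\supp u\subset X$, then $K_0u=\chi f_*u$.

The kernel $K_0(x,x')$ is smooth outside $\{x'\in S,\ x=f(x')\}$. For $\psi\in\D(\Omega_1)$, the Fourier transform of $\psi(x')K_0(x,x')$ at $(\xi,-\xi')$ is the bounded function
\[
\sum_k\beta_k(\xi)^2\int\psi(x')a_k(x')e^{i(x'\cdot\xi'-f(x')\cdot\xi)}dx'.
\]
Only $k\le2+\log_2(1+|\xi|)$ contribute, so the derivatives of $a_k$ cost only powers of a logarithm. Integration by parts gives rapid decay in every closed cone on which $\xi'\ne\xi\circ df_{x'}$ for all $x'\in\supp\psi$. Hence
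\[
\WF(K_0)\subset\{(f(x'),x';\xi,-\xi\circ df_{x'})\,;\,x'\in S,\ \xi\ne0\}.
\]
The kernel $\chi(x)K_0(x,x')$ is thus proper from $\Gamma_1$ to $\Gamma_2$. By (F4), the operator which it defines is $\chi K_0$, and this equals $\chi^2f_*$ on $\D'_{\Gamma_1}(X)$. This proves (A2).

\emph{Step 2: the bijection.} Let $\tau$ be admissible, and let $\I$ be the set of profiles $E$ such that $E\preceq E(p)$ for some $\tau$-continuous seminorm $p$ on $\D'_{\Gamma_0}(\R)$. It is an ideal. Let $q$ be a bounded seminorm on any $\D'_\Gamma$. If $E(q)\in\I$, then $q$ is $\tau$-continuous by Proposition~\ref{transfer}. If $q$ is $\tau$-continuous, then so is $p_{E(q)}$, by Lemma~\ref{model} and Proposition~\ref{transfer}, and hence $E(q)\in\I$. Thus $\tau=\tau^\I$, and (i) follows.

For any ideal $\I$, Lemma~\ref{model} shows that $E\in\I$ if and only if $p_E$ is $\tau^\I$-continuous. So the correspondence is an order isomorphism.

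\emph{Step 3: the remaining assertions.} The smallest ideal is $\{E\,;\,E\preceq\emptyset\}$, which gives the normal system by Lemma~\ref{semi}(d). The largest ideal makes every bounded seminorm continuous. This is (ii).

There are $2^{\aleph_0}$ profiles, hence at most $2^{2^{\aleph_0}}$ ideals. For $S\subset\N$ put
\[
E^S_N=\{(j,s^2)\,;\,j\le N,\ s\in S\}.
\]
Then $E^S\cup E^T=E^{S\cup T}$. If $E^S\preceq E^T$, apply the definition with $N=j'=C$. For every large $s\in S$ we get $t\in T$ with $|t^2-s^2|\le C+H(2C)$, which forces $t=s$. So $S\setminus T$ is finite. Now take a family of $2^{\aleph_0}$ infinite subsets of $\N$ with pairwise finite intersections. The profiles attached to distinct subfamilies generate distinct ideals, which proves (iii).

The normal system has the property in (iv), since by compactness a pair which is regular for $\bigcap\Gamma_l$ is regular for some $\Gamma_l$. Conversely, let $\tau$ have this property, and take $\Gamma_l=[-\frac1l,\frac1l]\times(\R\setminus\{0\})$ for $l\geq1$. A $\tau$-continuous seminorm on $\D'_{\Gamma_0}(\R)$ is dominated by a bounded seminorm $p$ on some $\D'_{\Gamma_l}$. By Lemma~\ref{packets}(b) for the cone $\Gamma_l$, $w_p$ is negligible on $\{|x_\nu|\le1/l\}$. By Lemma~\ref{semi}(d), $\tau$ is the normal topology on $\D'_{\Gamma_0}(\R)$, and (i) finishes the proof. \qed

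\section{Separate continuity implies hypocontinuity}

We use Ball's plank theorem \cite{Ball}: if $\ell_i$ are continuous linear forms on a real Banach space, and $t_i\ge0$ satisfy $\sum t_i<1$, then some $x$ in the unit ball satisfies $|\ell_i(x)|\ge t_i\|\ell_i\|$ for all $i$. As in \cite{Ball,MV}, it serves as a quantitative uniform boundedness principle. For the two extreme systems, part (i) below is known \cite{DB,Dab1}.

\begin{thm}\label{auto}
Let $\tau$ be an admissible system, for instance the normal one.
\begin{itemize}
\item[(i)] Every $\D'_\Gamma$ is a complete nuclear Mackey space.
\item[(ii)] Every separately continuous bilinear map from $\D'_{\Gamma_1}\times\D'_{\Gamma_2}$ to a locally convex space $G$ is hypocontinuous.
\end{itemize}
\end{thm}

\begin{proof}
For the set $R$ of pairs $(\nu,\nu)$, the cone $L(R)$ consists of points $(x,x;\xi,-\xi)$, and it satisfies \eqref{proper} with $\Gamma'=\Gamma$. By Lemmas~\ref{packets}(d) and~\ref{kernel}, if $p$ is $\tau$-continuous with cutoff $\chi$, then
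\begin{equation}\label{solid}
u\mapsto\sup_\nu\lambda_\nu^M\,p(\phi_\nu)|(\chi u,\phi_\nu)|\quad\text{is $\tau$-continuous for every }M.
\end{equation}
By \eqref{expand} these seminorms define $\tau$. They are lower semicontinuous for the normal topology, which is coarser and complete, so $\tau$ is complete. Also, \eqref{expand} bounds $p$ by $\sum\eps_\nu|\ell_\nu|$ with equicontinuous linear forms $\ell_\nu$. This is a criterion for nuclearity \cite[\S 4.1]{Pietsch}.

We claim that, if $F$ is a Banach space, every separately continuous bilinear map $b:F\times\D'_\Gamma\to G$ is continuous. Let $r$ be a continuous seminorm on $G$. Put $p_x(u)=r(b(x,u))$ and $p=\sup_{\|x\|\le1}p_x$. By the Banach--Steinhaus theorem on $F$, $p$ is a bounded seminorm. By the Hahn--Banach theorem there are real linear forms $\ell_\nu$ on $F$ with $|\ell_\nu(x)|\le p_x(\phi_\nu)$ and $\|\ell_\nu\|\ge p(\phi_\nu)/2$. The plank theorem gives a single $x$ such that
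\[
p_x(\phi_\nu)\ge c\,\eps_\nu\,p(\phi_\nu)\qquad\text{for all }\nu.
\]
A cutoff for $p$ is also a cutoff for $p_x$. So \eqref{expand} for $p$, and \eqref{solid} for $p_x$ with $M=2n+2$, show that $p$ is continuous. This proves the claim.

A closed bounded absolutely convex subset of $\D'_{\Gamma_i}$ spans a Banach space, so the claim gives (ii). A weakly compact absolutely convex subset of the dual of $\D'_\Gamma$ also spans a Banach space. By the claim it is equicontinuous, which is the Mackey property.
\end{proof}

Weakening (A3) to separate continuity therefore produces no new dual spaces.

\begin{cor}
Let $\tau$ be a system which satisfies (A0), (A1) and (A2), and for which the tensor product is separately continuous. Then the Mackey topologies associated with $\tau$ form an admissible system.
\end{cor}

\begin{proof}
Let $\I$ be the ideal generated by the profiles $E(|v|)$ of all $\tau$-continuous linear forms $v$, on all the spaces. By Theorem~\ref{auto}(i), it suffices to show that a bounded linear form $v'$ is $\tau$-continuous when $E(|v'|)\preceq E(|v_1|)\cup\dots\cup E(|v_s|)$ with $\tau$-continuous $v_i$. The proof of Lemma~\ref{kernel} remains valid for $\tau$ when the family has a single element.

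Match the indices as in Proposition~\ref{transfer}, with $q=|v'|$ and with $p$ one of the $|v_i|$. Split the series $v'(u)=\sum v'(\phi_\mu)(\chi'u,\phi_\mu)$ accordingly. The unmatched terms add up to $(u,v)$, for one distribution $v$ avoiding $\Gamma'$. By \eqref{match}, a term matched with $v_i$ equals $z_\mu\eps_\mu v_i(K_\mu u)$, with $|z_\mu|\le1$ and $K_\mu$ as in \eqref{rankone}. The $K_\mu u$ form a bounded set, so these terms add up to $v_i(Ku)$, where $K=\sum z_\mu\eps_\mu K_\mu$ is a single proper kernel. Each part is thus $\tau$-continuous.
\end{proof}

\section{The optimal target of the tensor product}

From now on all spaces $\D'_\Gamma$ carry the normal topology. In this section $\chi=\chi_1\otimes\chi_2$ with $\chi_i\in\D(\Omega_i)$.

\begin{dfn}
$\D'_{\Gamma_1,\Gamma_2}$ is the space of $t\in\D'(\Omega_1\times\Omega_2)$ such that, for all $\chi$ and all $a>0$, $\widehat{\chi t}(\xi,\eta)$ is rapidly decreasing
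\begin{align*}
&\text{on }\{\xi\in V,\ |\eta|\le(1+|\xi|)^a\}\quad\text{whenever $(\chi_1,V)$ is $\Gamma_1$-regular, and}\\
&\text{on }\{\eta\in V,\ |\xi|\le(1+|\eta|)^a\}\quad\text{whenever $(\chi_2,V)$ is $\Gamma_2$-regular.}
\end{align*}
\end{dfn}

To describe its topology, put, for $\alpha=(\nu,\mu)$, $\Phi_\alpha=\phi_\nu\otimes\phi_\mu$, $\eps_\alpha=\eps_\nu\eps_\mu$ and
\[
h_1(\alpha)=\max\Big(j_\nu,\frac{k_\alpha}{1+k_\nu}\Big),\quad
h_2(\alpha)=\max\Big(j_\mu,\frac{k_\alpha}{1+k_\mu}\Big),\quad h=\min(h_1,h_2).
\]
The depths refer to $\Gamma_1$ and $\Gamma_2$ respectively. Note that $h_i\le k_\alpha$. Let $\W$ be the set of tempered functions $W(\alpha)\ge0$ whose level sets $F_N=\{W\ge2^{-Nk_\alpha}\}$ satisfy:
\begin{itemize}
\item[(W1)] $h$ is bounded on each $F_N$;
\item[(W2)] there is $J$ such that, for every $N$, $h_1$ is bounded on $F_N\cap\{j_\mu\ge J\}$ and $h_2$ is bounded on $F_N\cap\{j_\nu\ge J\}$.
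\end{itemize}
We give $\D'_{\Gamma_1,\Gamma_2}$ the seminorms
\[
\|t\|_{W,\chi}=\sup_\alpha W(\alpha)|(\chi t,\Phi_\alpha)|,\qquad W\in\W,
\]
which are finite by Lemma~\ref{equiv} below.

The function $h_1$ is used through the two following facts, and $h_2$ through their symmetric versions. The first comes from Lemma~\ref{packets}(a),(b), and the second from \eqref{coeff}.
\begin{itemize}
\item[(T1)] Along a sequence with $h_1\to\infty$, $2^{-k_\alpha}\lambda_\nu^M\phi_\nu$ is bounded in $\D'_{\Gamma_1}$ for every $M$.
\item[(T2)] If $B\subset\D'_{\Gamma_1}$ is bounded, then $a_B(\nu)$ is negligible, as a function of $\alpha$, on each set $\{h_1\le J\}$.
\end{itemize}

\begin{lem}\label{equiv}
For $t\in\D'(\Omega_1\times\Omega_2)$ the following are equivalent:
\begin{itemize}
\item[(a)] $t\in\D'_{\Gamma_1,\Gamma_2}$;
\item[(b)] for all $\chi$ and $J$, $t_\alpha=(\chi t,\Phi_\alpha)$ is negligible on $\{h\le J\}$;
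\item[(c)] for all $\chi$, $\chi t=\sum\eps_\alpha u_\alpha\otimes v_\alpha$ with $\{u_\alpha\}$ bounded in $\D'_{\Gamma_1}$ and $\{v_\alpha\}$ bounded in $\D'_{\Gamma_2}$;
\item[(d)] all $\|t\|_{W,\chi}$ are finite.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{packets}(a), $t_\alpha/\eps_\alpha^2$ is tempered. So $t_\alpha/\eps_\alpha$ is negligible wherever $t_\alpha$ is. Fix $M$ with $|t_\alpha|/\eps_\alpha\le c2^{Mk_\alpha}$.

(a)$\Rightarrow$(b). By symmetry, it suffices to show that every sequence with $h_1\le J$ and $k_\alpha\to\infty$ has a subsequence on which $t_\alpha$ is negligible. We have $k_\alpha\le J(1+k_\nu)$. If $x_\nu$ stays away from $\supp\chi_1$, Lemma~\ref{packets}(a) suffices. Otherwise we may assume that $(x_\nu,\xi_\nu/|\xi_\nu|)$ tends to a point $(x;\xi_0)\notin\Gamma_1$ with $x\in\supp\chi_1$. Take a $\Gamma_1$-regular pair $(\psi,V)$ with $\psi=1$ near $x$ and $\xi_0\in\mathring V$. By Lemma~\ref{packets}(a), replacing $\chi_1$ by $\psi\chi_1$ changes $t_\alpha$ by a negligible amount. Eventually $\hat\Phi_\alpha$ is supported in
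\[
\{\xi\in V,\ |\xi|\ge2^{k_\nu-1},\ |\eta|\le(1+|\xi|)^{J+1}\},
\]
and Parseval's formula gives the result.

(b)$\Rightarrow$(c). Let $s_\alpha$ be a square root of $2^{-Mk_\alpha}t_\alpha/\eps_\alpha$. It is bounded, and negligible on each $\{h\le J\}$. If $k_\nu\ge k_\mu$, put
\[
u_\alpha=s_\alpha2^{(M+1)k_\alpha}\phi_\nu,\qquad v_\alpha=s_\alpha2^{-k_\alpha}\phi_\mu.
\]
If $k_\nu<k_\mu$, exchange the two powers of $2$. Then $\chi t=\sum t_\alpha\Phi_\alpha=\sum\eps_\alpha u_\alpha\otimes v_\alpha$. Along a sequence on which $h$ is bounded, both factors are bounded in $C^\infty$. Along a sequence with $h\to\infty$, they are bounded by (T1).

(c)$\Rightarrow$(a). Apply (c) with a cutoff equal to $1$ on $\supp\chi$. If $(\chi_1,V)$ is regular, we get $|\widehat{\chi t}(\xi,\eta)|\le c_N(1+|\xi|)^{-N}(1+|\eta|)^m$ for $\xi\in V$, with $m$ independent of $N$. The other condition is symmetric.

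(b)$\Leftrightarrow$(d). Outside $F_M$ the product $W|t_\alpha|$ is bounded, and on $F_M$ it is negligible by (b) and (W1). Conversely, the function equal to $2^{Nk_\alpha}$ on $\{h_i\le J\}$ and to $0$ elsewhere belongs to $\W$.
\end{proof}

\begin{thm}\label{tensor}
The space $\D'_{\Gamma_1,\Gamma_2}$ is complete, and the tensor product is hypocontinuous from $\D'_{\Gamma_1}\times\D'_{\Gamma_2}$ to $\D'_{\Gamma_1,\Gamma_2}$.

This statement is the best possible: every separately continuous bilinear map from $\D'_{\Gamma_1}\times\D'_{\Gamma_2}$ to a complete Hausdorff locally convex space factors through a unique continuous linear map on $\D'_{\Gamma_1,\Gamma_2}$.
\end{thm}

\begin{proof}
\emph{Step 1: hypocontinuity.} Let $B\subset\D'_{\Gamma_1}$ be bounded, with $a_B(\nu)\le c2^{Mk_\nu}$, and let $W\in\W$. For $u\in B$,
\[
\|u\otimes v\|_{W,\chi}\le\sup_\mu w(\mu)|(\chi_2v,\phi_\mu)|,\qquad w(\mu)=\sup_\nu a_B(\nu)W(\nu,\mu).
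\]
Outside $F_M$, $a_BW$ is bounded. By (W1), $F_M$ is the union of a set on which $h_1$ is bounded and a set on which $h_2$ is bounded. On the first, $a_BW$ is negligible by (T2). On the second, $k_\alpha\le c(1+k_\mu)$. So $w$ is tempered.

Now take $J$ as in (W2) and restrict to $j_\mu\ge J$. Outside $F_{M+N}$ we have $a_BW\le c2^{-Nk_\alpha}$. On $F_{M+N}$ the same bound holds by (W2) and (T2). So $w$ is negligible on $\{j_\mu\ge J\}$. Hence $\{w(\mu)\bar\chi_2\phi_\mu\}$ avoids $\Gamma_2$, and (F3) applies. The other variable is symmetric.

\emph{Step 2: completeness and density.} If $B$ is a bounded set of test functions, then $\eps_\alpha^{-1}\sup_{\varphi\in B}|\langle\Phi_\alpha,\varphi\rangle|$ is negligible, so it belongs to $\W$. The topology of $\D'_{\Gamma_1,\Gamma_2}$ is therefore finer than the strong topology of $\D'$. Its seminorms are lower semicontinuous on $\D'$, and Lemma~\ref{equiv}(d) gives completeness.

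By Step 1, the series of Lemma~\ref{equiv}(c) converges in this topology. Each seminorm depends only on the restriction of $t$ to a relatively compact set. So the algebraic tensor product is dense.

\emph{Step 3: optimality.} By Theorem~\ref{auto} and Step 2, it remains to prove the following. If $r$ is a seminorm on the algebraic tensor product for which $(u,v)\mapsto u\otimes v$ is hypocontinuous, then $r\le c\|\cdot\|_{W,\chi}$ for some $W\in\W$ and some $\chi$. Note that $r(u\otimes v)$ is bounded on products of bounded sets.

There is a compact set $S_1$ such that $r(u\otimes v)=0$ whenever $u$ vanishes near $S_1$. Otherwise there are $u_i$ whose supports leave every compact set, and $v_i$ with $r(u_i\otimes v_i)\ne0$. By (F4) we can take the $v_i$ smooth, and after rescaling bounded in $C^\infty$. Rescaling the $u_i$ then contradicts boundedness. The same argument applies to the second variable, so $r(t)=r(\chi t)$ for a suitable $\chi$.

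Put $W(\alpha)=r(\Phi_\alpha)/\eps_\alpha$. Expanding both factors as in Lemma~\ref{semi}(c) gives
\[
r(t)\le\sum_\alpha r(\Phi_\alpha)|(\chi t,\Phi_\alpha)|\le c\sup_\alpha W(\alpha)|(\chi t,\Phi_\alpha)|.
\]
We check that $W\in\W$. It is tempered, because a bounded bilinear map on $C^\infty\times C^\infty$ is continuous. Along a sequence with $h\to\infty$ we may assume, by symmetry and extraction, that $k_\alpha=k_\nu$. By (T1), both $2^{(N+1)k_\alpha}\eps_\nu^{-1}\phi_\nu$ and $2^{-k_\alpha}\eps_\mu^{-1}\phi_\mu$ are then bounded, for every $N$. So $W$ is negligible along the sequence, which proves (W1).

Suppose that the first half of (W2) fails for every $J$. For each $J$ there are then $N_J$ and a sequence $\Sigma_J$ in $F_{N_J}\cap\{j_\mu\ge J\}$ whose $i$th term satisfies $h_1\ge J+i$. On the union of all these sequences $h_1$ tends to infinity. By (T1), the set
\[
B=\{2^{-k_\alpha}\eps_\nu^{-1}\phi_\nu\,;\,\alpha=(\nu,\mu)\in\textstyle\bigcup_J\Sigma_J\}
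\]
is bounded. Hence $q(v)=\sup_{u\in B}r(u\otimes v)$ is continuous for the normal topology. Along $\Sigma_J$ we have $k_\alpha\to\infty$ and $w_q(\mu)\ge2^{-(N_J+1)k_\alpha}$. Moreover $h_2$ is bounded there by (W1), so $k_\alpha\le c_J(1+k_\mu)$. Thus $w_q$ is negligible on none of the sets $\{j_\mu\ge J\}$, contrary to Lemma~\ref{semi}(d). The second half of (W2) is symmetric.
\end{proof}

\paragraph{Comparison with the usual target.}
By (F2) and the theorem, $\D'_{\Gamma_1,\Gamma_2}$ is continuously included in $\D'_{\Gamma_\otimes}$. The inclusion is strict unless both cones are empty or both are full; compare \cite{Dab2}. Indeed, up to symmetry, we can then choose $(x_0;\xi)\notin\Gamma_1$ with $\xi\ne0$, and $(y_0;\eta)\in\Gamma_2$. Take a test function $g$ of integral $1$, and adapt \cite[Thm~8.1.4]{Hormander} by putting
\[
t(x,y)=\sum_{l\ge1}2^{-l}e^{i(2^l\xi\cdot x+4^l\eta\cdot y)}g(2^l(y-y_0)).
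\]
Its wave front set consists of points $(x,y_0;0,s\eta)$ with $s>0$, so it lies in $\Gamma_\otimes$. But if $\chi\ge0$ equals $1$ near $(x_0,y_0)$, then $\widehat{\chi t}(2^l\xi,4^l\eta)\sim c2^{-(1+n_2)l}$. So $t\notin\D'_{\Gamma_1,\Gamma_2}$.

\section{Joint continuity of the three products}

\begin{thm}\label{joint}
Let $\Gamma_1$, $\Gamma_2$, $\Gamma$ be closed cones.
\begin{itemize}
\item[(a)] The tensor product maps $\D'_{\Gamma_1}\times\D'_{\Gamma_2}$ continuously to $\D'_\Gamma$ if and only if $\Gamma$ contains every $(x,y;\xi,\eta)$ such that $(x;\xi)\in\Gamma_1$ or $(y;\eta)\in\Gamma_2$.
\item[(b)] Suppose that $\Omega_1=\Omega_2$ and that no $(x;\xi)\in\Gamma_1$ has $(x;-\xi)\in\Gamma_2$. Multiplication maps $\D'_{\Gamma_1}\times\D'_{\Gamma_2}$ continuously to $\D'_\Gamma$ if and only if $\Gamma_1=\Gamma_2=\emptyset$.
\item[(c)] Let $X_1,X_2\subset\R^n$ be the closures of their interiors, let addition be proper on $X_1\times X_2$, and let $\Gamma_i$ lie over $X_i$. Convolution maps $\D'_{\Gamma_1}(X_1)\times\D'_{\Gamma_2}(X_2)$ continuously to $\D'_\Gamma$ if and only if $\Gamma$ contains every $(x+y;\xi)$ such that $(x,y)\in X_1\times X_2$ and either $(x;\xi)\in\Gamma_1$ or $(y;\xi)\in\Gamma_2$.
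\end{itemize}
\end{thm}

\begin{proof}
\emph{Necessity.} By symmetry it suffices to consider a point $(x_0;\xi)\in\Gamma_1$. Choose balls $B(x_l,r_l)$ with $x_l\to x_0$ and $r_l\to0$, contained in $X_1$ in case (c). Let $g\geq0$ be a test function of integral $1$ supported in the unit ball, let $0\le\psi\in\D(\Omega_2)$ be non-zero, and put
\[
s_l=e^{1/r_l},\qquad u_l(x)=e^{is_l\xi\cdot x}g\Big(\frac{x-x_l}{r_l}\Big),\qquad v_l(y)=e^{is_l\eta\cdot y}\psi(y).
\]
The derivatives of the amplitude of $u_l$ grow only like powers of $\log s_l$. Integration by parts shows that every seminorm of $\D'_{\Gamma_1}$ is $O(s_l^{-N})$ on $u_l$, for all $N$. The seminorms of $v_l$ grow polynomially in $s_l$. So for any continuous bilinear map $b$, every seminorm of $b(u_l,v_l)$ is $O(s_l^{-N})$ for all $N$. Note that $r_l^{n_1}$ does not decay at this rate.

In case (a), take any $(y_0;\eta)$, and $\psi$ supported close to $y_0$. Then $u_l\otimes v_l$ is supported close to $(x_0,y_0)$, and its Fourier transform at $s_l(\xi,\eta)$ is $r_l^{n_1}\int\psi$. Hence $(x_0,y_0;\xi,\eta)\in\Gamma$.

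In case (b), take $\eta=-\xi$ and $\psi=1$ near $x_0$. Then $\langle u_lv_l,\psi\rangle=r_l^{n_1}$ for large $l$, a contradiction. So $\Gamma_1$ is empty.

In case (c), take $\eta=\xi$, and $\psi$ supported close to an interior point $y_0$ of $X_2$. Then $u_l*v_l$ is supported close to $x_0+y_0$, and its Fourier transform at $s_l\xi$ is $r_l^n\int\psi$. Hence $(x_0+y_0;\xi)\in\Gamma$. As $\Gamma$ is closed, this extends to all $y_0\in X_2$.

\emph{Sufficiency.} In (a), the strong seminorms are covered by the continuity of the tensor product on $\D'$ \cite[p.~110]{Schwartz}. Let $(x,y;\xi,\eta)\notin\Gamma$ be a non-zero covector. If $\xi\ne0$, then $(x;\xi)\notin\Gamma_1$, and we choose a $\Gamma_1$-regular pair $(\chi_1,V_1)$ with $\chi_1(x)\ne0$ and $\xi\in\mathring V_1$. If $\xi=0$, then $\Gamma_1$ has no point over $x$, because $\Gamma$ is closed, and we can make the same choice with $V_1=\R^{n_1}$. Choose $(\chi_2,V_2)$ likewise. After shrinking the supports, there is a conic neighbourhood $V\subset V_1\times V_2$ of $(\xi,\eta)$ such that $(\chi_1\otimes\chi_2,V)$ is $\Gamma$-regular. Then
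\[
\|u\otimes v\|_{N,V,\chi_1\otimes\chi_2}\le\|u\|_{N,V_1,\chi_1}\|v\|_{N,V_2,\chi_2},
\]
and (F1) gives the conclusion.

In (b), $\D'_\emptyset=C^\infty$ is a topological algebra.

For (c), let $\tilde\Gamma$ be the closure of the set described in (a). A point $(x,y;\xi,\xi)$ with $\xi\ne0$ belongs to $\tilde\Gamma$ only if $(x;\xi)\in\Gamma_1$ or $(y;\xi)\in\Gamma_2$. Compose the continuous tensor product into $\D'_{\tilde\Gamma}(X_1\times X_2)$ with the push-forward by addition, which is continuous by (F2).
\end{proof}

In particular, with the usual target $\D'_{\Gamma_\otimes}$, the tensor product is jointly continuous exactly when both cones are empty or both are full. The proof of necessity only uses boundedness of the seminorms on the two factors, so no admissible system has further cases of joint continuity.

\section{Appendix: estimates on wave packets}

\begin{proof}[Proof of Lemma~\ref{packets}]
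Write $k=k_\nu$. We have
\[
\phi_\nu(y)=2^{kn/4}e^{i\xi_\nu\cdot(y-x_\nu)}g_\nu(2^{k/2}(y-x_\nu)),\qquad
\hat g_\nu(\theta)=\beta_k(\xi_\nu+2^{k/2}\theta)\gamma(\theta).
\]
The $g_\nu$ form a bounded set in the Schwartz space, and this gives (a). Each Schwartz seminorm of $z\mapsto\chi(x_\nu+2^{-k/2}z)g_\nu(z)$ is $O((1+2^{k/2}\dist(x_\nu,\supp\chi))^{-N})$. Therefore
\begin{equation}\label{basic}
|\widehat{\chi\phi_\nu}(\zeta)|\le c_N\big(1+2^{k/2}\dist(x_\nu,\supp\chi)\big)^{-N}\big(1+2^{-k/2}|\zeta-\xi_\nu|\big)^{-N}
\end{equation}
for all $N$, uniformly for $\chi$ in a bounded set of test functions.

Taking $\zeta=0$ shows that the strong seminorms of $\lambda_\nu^M\phi_\nu$ are negligible. Next, fix $\delta>0$ and a pair $(\psi,V)$. By \eqref{basic}, $\lambda_\nu^M\|\phi_\nu\|_{N,V,\psi}$ is negligible on the set of indices for which $(x_\nu,\xi_\nu/|\xi_\nu|)$ is at distance at least $\delta$ from the unit covectors of $\supp\psi\times V$. Indeed, for such an index, either $x_\nu$ is at distance at least $\delta/2$ from $\supp\psi$, or $|\zeta-\xi_\nu|\ge c(|\zeta|+|\xi_\nu|)$ for all $\zeta\in V$.

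If $(\psi,V)$ is $\Gamma$-regular, then $d_\Gamma$ has a positive lower bound on $\supp\psi\times V$, and (b) follows.

For (c), take $L=\{d_\Gamma\ge1/(J+1)\}$. If $j_\nu\le J$ and $k_\nu$ is large, then $d_\Gamma(x_\nu,\xi_\nu)>1/(J+1)$. If $(\psi,V)$ is $L$-regular, the maximum of $d_\Gamma$ on $\supp\psi\times V$ is less than $1/(J+1)$. So the same estimate applies. Here and below, the indices with bounded $k$ are covered by (a).

For (d), put $\zeta_\alpha=(\xi_\nu,-\xi_\mu)$, so that $|\zeta_\alpha|$ is comparable to $2^{k_\alpha}$ for large $k_\alpha$. By \eqref{basic}, the Fourier transform of $\psi\phi_\nu\otimes\psi'\bar\phi_\mu$ at $\zeta\in\R^{n+n'}$ is at most
\[
\frac{c_N\,(1+2^{-k_\alpha/2}|\zeta-\zeta_\alpha|)^{-N}}
{(1+2^{k_\nu/2}\dist(x_\nu,\supp\psi))^{N}\,(1+2^{k_\mu/2}\dist(x_\mu,\supp\psi'))^{N}}.
\]
This shows that the family is bounded in $\D'$. By (F1), it remains to consider a unit covector $(x,x';\xi,-\xi')\notin L(R)$ over $\supp\chi\times\supp\chi'$. There is a small $\delta>0$ such that every $\alpha\in R$ with $k_\alpha\geq1/\delta$ satisfies one of the following conditions:
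\begin{itemize}
\item $\zeta_\alpha/|\zeta_\alpha|$ is at distance at least $\delta$ from $(\xi,-\xi')$;
\item $\xi\ne0$ and $|x_\nu-x|\ge\delta$;
\item $\xi'\ne0$ and $|x_\mu-x'|\ge\delta$.
\end{itemize}
When the first condition fails, $k_\alpha-k_\nu$ is bounded if $\xi\ne0$, and $k_\alpha-k_\mu$ is bounded if $\xi'\ne0$. Localize to small neighbourhoods of $x$ and $x'$, and to a small conic neighbourhood of $(\xi,-\xi')$. In each case one of the three factors of the displayed bound gains an arbitrary power of $2^{-k_\alpha}$. The bound also decreases rapidly in $|x_\nu|$, in $|x_\mu|$, and in $|\zeta|$ for $|\zeta|\ge2|\zeta_\alpha|$. So the corresponding seminorms are bounded on the family.
\end{proof}

\end{document}
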